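\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathrm g}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\II}{\mathrm I\!\mathrm I}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\title[A short proof of extremality and rigidity in dimension four]{A short proof of scalar curvature\\ extremality and rigidity in dimension four}
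\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C21, 53C24, 53C27}

\begin{document}

\begin{abstract}
Bettiol and Goodman found a criterion for a nonnegatively curved 4-manifold to be area-extremal or area-rigid for scalar curvature. We give a shorter proof. The curvature estimate for the twisted Dirac operator is reduced to the fact that a 2-form taming a complex structure has positive square, and the harmonic spinor is obtained from Hodge theory, with no index formula. For manifolds with convex boundary, the criterion is proved without the Atiyah--Patodi--Singer formula or the Soul Theorem.
\end{abstract}

\maketitle

\section{Introduction}

Positive scalar curvature can always be increased by scaling the metric down. Gromov~\cite[Sec.~4]{gromov-dozen} asked for which metrics it cannot be increased without making some surface smaller. A metric $\g_0$ on a closed manifold $M$ is \emph{area-extremal} if every metric $\g_1$ with
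\begin{equation}\label{eq:comp}
\wedge^2\g_1\succeq\wedge^2\g_0\quad\text{and}\quad\scal(\g_1)\geq\scal(\g_0)
\end{equation}
has the same scalar curvature as $\g_0$. It is \emph{area-rigid} if the only such metric is $\g_0$.

Llarull~\cite{llarull} treated round spheres, and Goette and Semmelmann~\cite{gs} treated manifolds with nonzero Euler characteristic whose curvature operator $R$ is positive-semidefinite. In dimension $4$, Bettiol and Goodman~\cite{bg} went beyond $R\succeq0$. Their starting point is a theorem of Finsler~\cite{finsler} and Thorpe~\cite{thorpe}: at a point of an oriented $4$-manifold with Hodge star $*$, one has $\sec\geq0$ exactly when $R+\tau\,*\succeq0$ for some $\tau\in\R$, and likewise with strict inequalities. The purpose of this paper is to simplify the proof of their result.

\subsection{Main results}
The main theorem of \cite{bg} is the following.

\begin{mainthm}[Bettiol--Goodman]\label{thmA}
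Suppose that a closed simply-connected Riemannian $4$-manifold $(M,\g_0)$ satisfies $R+\tau\,*\succeq0$ for a function $\tau\colon M\to\R$ that does not change sign. Then $\g_0$ is area-extremal. It is area-rigid if also
\begin{equation}\label{eq:ric}
\tfrac12\scal(\g_0)\,\g_0\succ\Ric(\g_0)\succ0.
\end{equation}
\end{mainthm}

When $M$ has boundary, let $\II$ be its second fundamental form for the inward normal, and let $H=\tr\II$. Besides \eqref{eq:comp}, a competitor $\g_1$ is now required to induce the same metric on $\partial M$ as $\g_0$ and to have $H(\g_1)\geq H(\g_0)$. Area-extremality then includes the conclusion $H(\g_1)=H(\g_0)$.

\begin{mainthm}[Bettiol--Goodman]\label{thmB}
Suppose that a compact oriented Riemannian $4$-manifold $(M,\g_0)$ has nonempty boundary with $\II\succeq0$, and satisfies $R+\tau\,*\succeq0$ for a function $\tau\colon M\to\R$ that does not change sign. Then $\g_0$ is area-extremal. It is area-rigid if also \eqref{eq:ric} holds.
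\end{mainthm}

Near a point where $\sec>0$, one has $R+\tau\,*\succ0$ for a constant $\tau$. So Theorem~\ref{thmB} contains the local result of \cite{bg}, that small convex neighborhoods of such a point are area-extremal. We also recover the versions \cite[Thms.~4.4 and~5.3]{bg} in which the competitor is a map $f\colon N\to M$ from another manifold, see Corollaries~\ref{cor:closed} and~\ref{cor:bdy}. Their topological hypotheses say that an index is positive, and index formulas are used only there, in the same way as in \cite{bg}.

\subsection{Outline of proofs}
Reversing the orientation changes the sign of $*$, so we may assume $\tau\leq0$. Then $\langle R\alpha,\alpha\rangle\geq|\tau|\langle*\alpha,\alpha\rangle$ for every $2$-vector $\alpha$, and hence
\begin{equation}\label{eq:cone}
\langle R\alpha,\alpha\rangle\geq0\quad\text{whenever}\quad\alpha\wedge\alpha\geq0.
\end{equation}
This is all we use of the hypothesis on $R$, and $\tau$ plays no further role. Taking $\alpha$ decomposable shows that \eqref{eq:cone} implies $\sec\geq0$.

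We keep the Dirac operator method of \cite{llarull,gs}, on the bundle $S^+(TN)\otimes f^*S^+(TM)$ singled out in \cite{bg}. One has to bound the curvature term $\cR$ in the Weitzenb\"ock formula, and to find a harmonic section.

In \cite{bg}, the only earlier proof we know, the first step goes through an auxiliary endomorphism $\mathcal T$ that is quadratic in the spin representations. It takes three Clifford algebra computations: one relates $\cR$ to $\mathcal T$, one gives the sign of $\mathcal T$ for $R+\tau\,*$, and one gives its sign for $*$ \cite[Lemmas~3.2, 3.4 and~3.5]{bg}. We apply \eqref{eq:cone} directly instead, to the $2$-vectors
\[
\alpha=\omega-(\wedge^2\dd f)\,\theta,
\]
where $\omega$ and $\theta$ are K\"ahler forms of tangent spaces of $M$ and $N$. If $f$ does not increase areas, then $\alpha$ is a limit of forms that tame the complex structure of $\omega$, so $\alpha\wedge\alpha\geq0$. Adding three of the resulting inequalities $\langle R\alpha,\alpha\rangle\geq0$ gives the sharp bound on $\cR$. This is the main new point.

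For the second step, \cite{bg} uses the Atiyah--Singer formula in the closed case. With boundary, it uses the Atiyah--Patodi--Singer index and signature formulas, the Soul Theorem, and a case analysis of the possible souls. We only deform $\g_1$ to $\g_0$, where the operator is $\dd+\dd^*$. There the kernel contains the constants and the cokernel is zero, so the index is positive.

The remaining ingredients are not new. Expanding a square and comparing traces by singular values, as in Proposition~\ref{prop:main}, follows Goette and Semmelmann \cite[Sec.~1.1]{gs}, who do so with spinor endomorphisms in place of $2$-vectors. Taming forms are due to Gromov~\cite{gromov-85}. Comass bounds, to which Lemma~\ref{lem:tame} is related, are used for spin$^c$ Dirac operators in~\cite{chz}. Lemma~\ref{lem:eigen} is the usual normal form for two coupled spins, cf.~\cite{horodecki}, and the index in Lemma~\ref{lem:closed} is that of the self-duality complex~\cite{ahs}. The boundary value problem and Lemma~\ref{lem:green} come from \cite{bg}, which follows Lott~\cite{lott}. Vanishing arguments under such boundary conditions are standard, see e.g.~\cite{bh}.

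\section{Preliminaries}

This section fixes notation and lists the textbook facts that we need. Manifolds are connected, and $V$ and $W$ are oriented Euclidean spaces of dimension $4$.

\subsection{Self-dual 2-vectors}
Let $\wedge^\pm V\subset\wedge^2V$ be the $\pm1$-eigenspaces of $*$. The sign of $\alpha\wedge\alpha$ is, by definition, that of $\langle*\alpha,\alpha\rangle$. An oriented orthonormal basis $\{v_i\}$ of $V$ determines a \emph{triple}
\[
\omega_1=v_{12}+v_{34},\qquad\omega_2=v_{13}+v_{42},\qquad\omega_3=v_{14}+v_{23},
\]
where $v_{ij}=v_i\wedge v_j$. Each $\omega_a$ is a \emph{K\"ahler form}, by which we mean an element $\omega\in\wedge^+V$ with $\langle\omega,x\wedge y\rangle=\langle Jx,y\rangle$ for an orthogonal complex structure $J$. A triple is an orthogonal basis of $\wedge^+V$ with $|\omega_a|^2=2$. Since $\SO(V)\to\SO(\wedge^+V)$ is onto, every rotation of $\wedge^+V$ takes triples to triples.

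An \emph{algebraic curvature operator} is a symmetric endomorphism $R$ of $\wedge^2V$ satisfying the Bianchi identity $\langle Rv_{12},v_{34}\rangle+\langle Rv_{13},v_{42}\rangle+\langle Rv_{14},v_{23}\rangle=0$. For every triple, this identity gives
\begin{equation}\label{eq:trace}
\sum_{a=1}^3\langle R\omega_a,\omega_a\rangle=\tr R=\tfrac12\scal_R.
\end{equation}

\subsection{Spinors and Dirac operators}\label{sec:spinors}
Vectors act on the spinor module $S(V)$ as skew-Hermitian maps with $v^2=-|v|^2$, and $2$-vectors act by $c(v_{ij})=v_iv_j$ for $i\neq j$. Let $S^\pm(V)$ be the $\pm1$-eigenspaces of $-v_1v_2v_3v_4$. On $S^+(V)$ we have $c(*\alpha)=c(\alpha)$. Thus $\wedge^-V$ acts on $S^+(V)$ as zero, and the maps $\frac12c(\omega_a)=v_1v_{a+1}$ behave there like the quaternion units: they anticommute, their squares are $-1$, and their product is $-1$.

A smooth map $f\colon(N,\g_N)\to(M,\g_M)$ of oriented Riemannian $4$-manifolds is \emph{spin} if $w_2(N)=f^*w_2(M)$. Given a spin structure on $TN\oplus f^*TM$, the bundles
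\[
\cS^\pm=S^\pm(TN)\otimes f^*S^+(TM)
\]
are globally defined, and the two Levi-Civita connections induce a connection $\nabla$ on them. The Dirac operator $D=\sum_ie_i\nabla_{e_i}$, where an orthonormal frame $\{e_i\}$ of $N$ acts on the first factor, has components $D^\pm\colon\Gamma(\cS^\pm)\to\Gamma(\cS^\mp)$. The curvature of $S(TM)$ on $x,y$ is $-\frac12c(R(x\wedge y))$, where $R$ is the curvature operator of $\g_M$. So the Weitzenb\"ock formula \cite[Thm.~II.8.17]{lm} reads
\begin{equation}\label{eq:weitz}
D^2=\nabla^*\nabla+\tfrac14\scal(\g_N)+\cR,\qquad
\cR=-\tfrac12\sum_{k=1}^6c(\beta_k)\otimes c(RL\beta_k),
\end{equation}
where $L=\wedge^2\dd f$ and $\{\beta_k\}$ is any orthonormal basis of $\wedge^2TN$.

The \emph{model case} is $f=\id$ and $\g_N=\g_M$, with the canonical spin structure of $TM\oplus TM$. Then $S(TM)\otimes S(TM)$ is the bundle of complex forms, with Dirac operator $\dd+\dd^*$ \cite[Thm.~II.5.12]{lm}. This gives parallel isomorphisms
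\begin{equation}\label{eq:model}
\cS^+\cong(\wedge^0\oplus\wedge^+)\otimes\C,\qquad\cS^-\cong\wedge^1\otimes\C,
\end{equation}
under which $D^2$ is the Hodge Laplacian.

\section{Pointwise inequalities}

Here we bound $\cR$ at a single point. Let $R$ be an algebraic curvature operator on $V$, let $l\colon W\to V$ be linear, and put $L=\wedge^2l$. We assume that $l$ does not increase areas. Equivalently, its singular values satisfy $\lambda_i\lambda_j\leq1$ for $i\neq j$, that is, $\|L\|\leq1$. We regard $\cR$, given by \eqref{eq:weitz}, as a Hermitian endomorphism of $S^+(W)\otimes S^+(V)$.

\begin{lemma}\label{lem:tame}
If $\omega\in\wedge^+V$ and $\theta\in\wedge^+W$ are K\"ahler forms, then
\[
(\omega-L\theta)\wedge(\omega-L\theta)\geq0.
\]
\end{lemma}

\begin{proof}
Let $J$ and $I$ be the complex structures of $\omega$ and $\theta$. Writing a decomposable $\beta\in\wedge^2W$ as $y\wedge z$ with $y\perp z$ gives Wirtinger's inequality $\langle\theta,\beta\rangle=\langle Iy,z\rangle\leq|\beta|$. For a unit vector $x\in V$, the $2$-vector $L^*(x\wedge Jx)=l^*x\wedge l^*Jx$ is decomposable and has norm at most $1$. Hence $\alpha_t=\omega-tL\theta$ satisfies
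\[
\langle\alpha_t,x\wedge Jx\rangle\geq1-t>0\qquad\text{for }0\leq t<1.
\]
For these $t$, the skew form $\alpha_t$ is therefore nondegenerate, that is, $\alpha_t\wedge\alpha_t\neq0$. Since $\alpha_0\wedge\alpha_0>0$, continuity gives $\alpha_1\wedge\alpha_1\geq0$.
\end{proof}

\begin{lemma}\label{lem:eigen}
Each eigenvalue of $\cR$ equals $-\frac12\sum_a\langle RL\theta_a,\omega_a\rangle$ for some triples $(\theta_a)$ of $W$ and $(\omega_a)$ of $V$.
\end{lemma}

\begin{proof}
By the singular value decomposition, with signs allowed, we can rotate two given triples so that the $3\times3$ matrix $\langle RL\theta_a,\omega_b\rangle$ becomes diagonal. As $\wedge^-$ acts as zero on $S^+$, we get
\[
\cR=-\tfrac12\sum_a\langle RL\theta_a,\omega_a\rangle\,P_a,\qquad P_a=\tfrac12c(\theta_a)\otimes\tfrac12c(\omega_a).
\]
By the quaternion relations, the $P_a$ are commuting involutions with $P_1P_2P_3=1$. On each vector of a common eigenbasis they act by signs $\varepsilon_a$ with $\varepsilon_1\varepsilon_2\varepsilon_3=1$. Then $(\varepsilon_a\omega_a)$ is again a triple, and the eigenvalue is $-\frac12\sum_a\langle RL\theta_a,\varepsilon_a\omega_a\rangle$.
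\end{proof}

\begin{proposition}\label{prop:main}
If $R$ satisfies \eqref{eq:cone}, then $\cR+\frac14\scal_R\succeq0$. If also $\frac12\scal_R\succ\Ric_R\succ0$, then $\cR+\frac14\scal_R\succ0$ unless $l$ is an isometry.
\end{proposition}

\begin{proof}
Let $\rho$ be an eigenvalue of $\cR$, and take triples as in Lemma~\ref{lem:eigen}. The operator $L^*RL$ is the pullback of a curvature tensor by $l$, so it satisfies the Bianchi identity, and \eqref{eq:trace} applies to it as well as to $R$. By Lemma~\ref{lem:tame} and \eqref{eq:cone},
\[
0\leq\sum_a\big\langle R(\omega_a-L\theta_a),\,\omega_a-L\theta_a\big\rangle=\tr R+\tr(L^*RL)+4\rho.
\]
Choose orthonormal bases with $l(w_i)=\lambda_iv_i$ and $\lambda_1\geq\dots\geq\lambda_4\geq0$, and let $K_{ij}=\langle Rv_{ij},v_{ij}\rangle\geq0$. Then
\[
4\rho+\scal_R\geq\tr R-\tr(L^*RL)=\sum_{i<j}(1-\lambda_i^2\lambda_j^2)K_{ij}\geq0.
\]

Now assume the Ricci inequalities, and suppose $4\rho+\scal_R=0$. Then $\lambda_i\lambda_j=1$ whenever $K_{ij}>0$. From $K_{14}+K_{24}+K_{34}=\Ric_R(v_4,v_4)>0$ we get $1\leq\lambda_1\lambda_4\leq\lambda_1\lambda_2\leq1$, so $\lambda_2=\lambda_3=\lambda_4=1/\lambda_1$. From $K_{23}+K_{24}+K_{34}=\frac12\scal_R-\Ric_R(v_1,v_1)>0$ we get $\lambda_2^2=1$. So all $\lambda_i$ equal $1$.
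\end{proof}

\section{Extremality and rigidity in the closed case}

In this section, $M$ and $N$ are closed oriented $4$-manifolds, and we prove Theorem~\ref{thmA}. For a map $f\colon(N,\g_N)\to(M,\g_M)$, the inequalities \eqref{eq:comp} become
\begin{equation}\label{eq:compf}
\wedge^2\g_N\succeq f^*\wedge^2\g_M\quad\text{and}\quad\scal(\g_N)\geq\scal(\g_M)\circ f.
\end{equation}

\subsection{Index theory}
For the identity map, the index is computed by Hodge theory.

\begin{lemma}\label{lem:closed}
For any two metrics on $M$, the operator of $\id\colon(M,\g_1)\to(M,\g_0)$ has $\ind D^+=1+b_+(M)-b_1(M)$.
\end{lemma}

\begin{proof}
Let $\g_t=(1-t)\g_0+t\g_1$, and choose a smooth family of bundle isometries $u_t\colon(TM,\g_t)\to(TM,\g_0)$ with $u_0=\id$. We use $u_t$ to transport the canonical spin structure, and so to identify the bundles $\cS^\pm$ of $\id\colon(M,\g_t)\to(M,\g_0)$ with those of the model case. The operators $D_t^+$ form a continuous family of elliptic operators, so their index is constant. At $t=0$, it is $1+b_+-b_1$ by \eqref{eq:model} and the Hodge theorem.
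\end{proof}

\subsection{Extremality and rigidity}
A harmonic section turns Proposition~\ref{prop:main} into a global statement.

\begin{theorem}\label{thm:closed}
Let $\g_M$ satisfy \eqref{eq:cone}, and let $f$ be a spin map with \eqref{eq:compf} and $\ind D^+>0$. Then $\scal(\g_N)=\scal(\g_M)\circ f$, and $\dd f(p)$ is an isometry whenever $\g_M$ satisfies \eqref{eq:ric} at $f(p)$.
\end{theorem}

\begin{proof}
Take $0\neq\xi\in\ker D^+$ and write $s=\scal(\g_M)\circ f$. Integrating \eqref{eq:weitz} gives
\[
0=\int_N|\nabla\xi|^2+\tfrac14\big(\scal(\g_N)-s\big)|\xi|^2+\big\langle(\cR+\tfrac14s)\xi,\xi\big\rangle.
\]
The three terms are nonnegative by \eqref{eq:compf} and Proposition~\ref{prop:main}, so each vanishes identically. By the first, $\xi$ is parallel and thus nowhere zero. By the second, $\scal(\g_N)=s$. By the third, $\cR+\frac14s$ is nowhere positive-definite, and Proposition~\ref{prop:main} gives the last claim.
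\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Orient $M$ so that \eqref{eq:cone} holds, and let $\g_1$ satisfy \eqref{eq:comp}. Since $b_1(M)=0$, Lemma~\ref{lem:closed} gives $\ind D^+>0$ for $\id\colon(M,\g_1)\to(M,\g_0)$. By Theorem~\ref{thm:closed}, $\scal(\g_1)=\scal(\g_0)$, and $\g_1=\g_0$ wherever \eqref{eq:ric} holds.
\end{proof}

\subsection{Other competitors}
Evaluating the index for a general map, as in \cite[Lemma~4.3]{bg}, we obtain \cite[Thm.~4.4]{bg}.

\begin{corollary}\label{cor:closed}
Theorem~\ref{thm:closed} remains true if $\ind D^+>0$ is replaced by
\[
\deg f\neq0\quad\text{and}\quad2\chi(M)+3\sigma(M)>\sigma(N)/\deg f,
\]
where $\chi$ is the Euler characteristic and $\sigma$ is the signature.
\end{corollary}

\begin{proof}
The hypothesis does not depend on the orientation of $N$, so assume $\deg f>0$. By the Atiyah--Singer formula for Clifford modules \cite[Thm.~4.3]{bgv}, the index is the integral over $N$ of
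\begin{equation}\label{eq:density}
\hat A(TN)\,f^*\mathrm{ch}\,S^+(TM)=\big(1-\tfrac1{24}p_1(N)\big)\,f^*\big(2+\tfrac14p_1(M)+\tfrac12e(M)\big).
\end{equation}
Since $\int p_1=3\sigma$ and $\int e=\chi$, we get $4\ind D^+=(2\chi(M)+3\sigma(M))\deg f-\sigma(N)$, which is positive.
\end{proof}

\section{Extremality and rigidity in the case with boundary}

We now prove Theorem~\ref{thmB}. In this section, $M$ and $N$ are compact oriented $4$-manifolds with nonempty boundaries and inward unit normals $\tilde\nu$ and $\nu$, respectively. The spin map $f$ is assumed to restrict to an orientation-preserving isometry of $\partial N$ onto $\partial M$.

\subsection{Index theory}
Extend the Levi-Civita connections of the two boundaries by declaring $\nu$ and $\tilde\nu$ parallel, and let $\nabla^\partial$ be the induced connection on $\cS^\pm|_{\partial N}$. For $x\in T\partial N$, the Gauss formula gives
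\begin{equation}\label{eq:gauss}
\nabla_x=\nabla^\partial_x+\tfrac12\,\II_{\partial N}(x)\,\nu\otimes1+1\otimes\tfrac12\,\II_{\partial M}(\dd f(x))\,\tilde\nu.
\end{equation}
With $\{e_1,e_2,e_3\}$ an orthonormal frame of $\partial N$, put $B=-\sum_i\nu e_i\nabla^\partial_{e_i}$. This operator is elliptic and self-adjoint, preserves $\cS^\pm$, and anticommutes with $\nu$.

We restrict $D^+$ to the $H^1$ sections whose boundary values lie in the spectral subspace $\{B\leq0\}$. By the general theory of such problems \cite[Secs.~4 and~6]{bb}, it is then a Fredholm operator into $L^2$, and its kernel consists of smooth sections. Its cokernel is isomorphic to the space of smooth $\psi\in\Gamma(\cS^-)$ with $D\psi=0$ and boundary values in $\{B<0\}$.

\begin{lemma}\label{lem:green}
If $\II_{\partial M}\succeq0$, then every smooth section $\xi$ of $\cS^\pm$ with $D\xi=0$ satisfies
\begin{align*}
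\int_{\partial N}\langle B\xi,\xi\rangle\geq{}&\int_N|\nabla\xi|^2+\big\langle(\tfrac14\scal(\g_N)+\cR)\xi,\xi\big\rangle\\
&+\tfrac12\int_{\partial N}\big(H(\g_N)-H(\g_M)\circ f\big)|\xi|^2.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:weitz} and Green's formula, the integral over $N$ equals $-\int_{\partial N}\langle\nabla_\nu\xi,\xi\rangle$. At a point of $\partial N$, choose the frame so that the $\tilde e_i=\dd f(e_i)$ are principal directions of $\partial M$, with principal curvatures $\kappa_i\geq0$. From $D\xi=0$ and \eqref{eq:gauss},
\[
\nabla_\nu\xi=\sum_i\nu e_i\nabla_{e_i}\xi=-B\xi+\tfrac12H(\g_N)\,\xi+\tfrac12\sum_i\kappa_i\,(\nu e_i\otimes\tilde e_i\tilde\nu)\,\xi.
\]
Each $\nu e_i\otimes\tilde e_i\tilde\nu$ is a Hermitian involution, hence $\succeq-1$, and $\sum_i\kappa_i=H(\g_M)\circ f$.
\end{proof}

Applied to the model case, the same inequality shows that the index is positive.

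\begin{lemma}\label{lem:bdy}
Let $\g_0$ have $\Ric\succeq0$ and $\II_{\partial M}\succeq0$, and let $\g_1$ induce the same metric on $\partial M$. Then the operator of $\id\colon(M,\g_1)\to(M,\g_0)$ has $\ind D^+>0$.
\end{lemma}

\begin{proof}
Take $\g_t$ and $u_t$ as in the proof of Lemma~\ref{lem:closed}. By homotopy extension, we can choose $u_t$ to be the identity on $T\partial M$, so that it also matches the inward normals. Then $B$, and with it the domain of $D_t^+$, is independent of $t$. So the index is constant, and we may assume $\g_1=\g_0$.

Under \eqref{eq:model}, the constant function $1$ is parallel for $\nabla$ and for $\nabla^\partial$, so it lies in the kernel. Let $\psi$ be in the cokernel. On $1$-forms, $\frac14\scal+\cR=\Ric\succeq0$ by Bochner's formula, so Lemma~\ref{lem:green} gives
\[
\int_{\partial M}\langle B\psi,\psi\rangle\geq\int_M|\nabla\psi|^2.
\]
The left side is negative unless $\psi|_{\partial M}=0$. Hence $\psi$ vanishes on $\partial M$ and is parallel, so $\psi=0$.
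\end{proof}

\subsection{Extremality and rigidity}
The argument for closed manifolds now carries over.

\begin{theorem}\label{thm:bdy}
Let $\g_M$ satisfy \eqref{eq:cone} and $\II_{\partial M}\succeq0$. Suppose that $f$ satisfies \eqref{eq:compf} and $H(\g_N)\geq H(\g_M)\circ f$, and that $\ind D^+>0$. Then $H(\g_N)=H(\g_M)\circ f$, and the conclusions of Theorem~\ref{thm:closed} hold.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:green} to $0\neq\xi\in\ker D^+$. The left side is nonpositive by the boundary condition. The right side consists of the three nonnegative terms in the proof of Theorem~\ref{thm:closed} and a nonnegative boundary term. All four vanish, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Orient $M$ so that \eqref{eq:cone} holds. Then $\Ric\succeq0$, so by Lemma~\ref{lem:bdy} we can apply Theorem~\ref{thm:bdy} to $\id\colon(M,\g_1)\to(M,\g_0)$ for every competitor $\g_1$.
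\end{proof}

\subsection{Other competitors}
Finally, we deduce \cite[Thm.~5.3]{bg}, which is not needed for Theorems~\ref{thmA} and~\ref{thmB}. The index computation is that of \cite[Lemma~5.2]{bg}. We add a check that the spin structure can be chosen as that computation requires.

\begin{corollary}\label{cor:bdy}
Theorem~\ref{thm:bdy} remains true if $\ind D^+>0$ is replaced by
\[
2\chi(M)+3\sigma(M)+2b_0(\partial M)+2b_2(\partial M)>\sigma(N).
\]
\end{corollary}

\begin{proof}
Over $\partial N$, the boundary isometry and $\nu\mapsto\tilde\nu$ identify $TN$ with $f^*TM$. A given spin structure on $TN\oplus f^*TM$ differs there from the canonical one by a class $z\in H^1(\partial M;\Z_2)$. Consider the degree one map $F=f\cup\id$ from $X=N\cup_{\partial}\overline M$ to $Y=M\cup_\partial\overline M$. Then $w_2(X)+F^*w_2(Y)=F^*\delta z$, where $\delta$ is the Mayer--Vietoris coboundary of $Y$. For all $y\in H^2(Y;\Z_2)$, Wu's formula gives $F^*(\delta z\cdot y)=(F^*y)^2+F^*(y^2)=0$. So $\delta z=0$ by Poincar\'e duality. Thus $z$ extends to $M$, and via $f$ to $N$. Changing the spin structure by this extension, we may assume that it is canonical over $\partial N$.

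Now $B$, acting on $\cS^+|_{\partial N}$, is the odd signature operator on even forms of $\partial M$. Its kernel has dimension $h=b_0(\partial M)+b_2(\partial M)$. Let $\eta$ be its eta invariant. As in Lemma~\ref{lem:bdy}, the index does not change if we deform $\g_N$, $\g_M$ and $f$ to products on collars, keeping the boundary metrics and $f|_{\partial N}$ fixed. Our boundary condition allows $\ker B$, so by \cite[Thm.~3.10 and Sec.~4]{aps} the index is the integral of \eqref{eq:density} plus $\frac12(h-\eta)$. By \cite[Thm.~4.14]{aps}, $\frac13\int p_1=\sigma+\eta$ on both $M$ and $N$, and $\int_Me=\chi(M)$ by Gauss--Bonnet. Since $\deg f=1$,
\[
4\ind D^+=-(\sigma(N)+\eta)+3(\sigma(M)+\eta)+2\chi(M)+2(h-\eta).
\]
The terms in $\eta$ cancel, and what remains is positive by hypothesis.
\end{proof}

\end{document}
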